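\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{A Short Proof of Bertrand's Postulate for Carmichael Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsen showed in \cite{L:2023} that if $\delta>0$ and $x$ is large, then the interval from $x$ to $x+x/(\log x)^{1/(2+\delta)}$ contains at least $\exp\big(\log x/(\log\log x)^{2+\delta}\big)$ Carmichael numbers. His argument combines the Maynard--Tao sieve with Fourier analysis. We give a short proof which uses neither, and whose only analytic input is the classical prime number theorem for arithmetic progressions. The proof also gives more: the length of the interval can be reduced to $x/(\log x)^A$ for any fixed $A$, and the exponent $2+\delta$ in the count can be reduced to $1+\delta$.
\end{abstract}

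\section{Introduction}
Carmichael numbers are the composite integers $n$ for which $a^n\equiv a\pmod n$ holds for all integers $a$. By Korselt's criterion \cite{K:1899}, they are the square-free composite $n$ such that $p-1\mid n-1$ for each prime $p\mid n$. Alford, Granville, and Pomerance \cite{AGP:1994}, building on a heuristic of Erd\H{o}s \cite{E:1956}, showed that infinitely many exist, and the number up to $x$ has very recently been shown to be $x^{1-o(1)}$ \cite{KKHH:2026,G:2026}. The problem of finding one between $x$ and $2x$ for every large $x$ was raised in \cite{AGP:1994} and solved by Larsen \cite{L:2023}. His theorem is that for every $\delta>0$ and all $x$ large in terms of $\delta$,
\begin{equation}\label{larsen}
\#\Big\{n\text{ Carmichael}: x<n<x+\frac{x}{(\log x)^{\frac{1}{2+\delta}}}\Big\}\geq \exp\Big(\frac{\log x}{(\log\log x)^{2+\delta}}\Big).
\end{equation}
The purpose of this paper is to prove \eqref{larsen} by a much shorter route. We use no result from \cite{AGP:1994} or \cite{L:2023}, nor any of the recent advances behind \cite{KKHH:2026,G:2026}.

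The construction in \cite{AGP:1994} has three steps. First, a theorem on primes $q$ with $q-1$ smooth supplies a modulus $L$ with many divisors for which the exponent $\lambda(L)$ of $(\mathbb{Z}/L\mathbb{Z})^{\times}$ is small. Second, a pigeonhole argument going back to Prachar \cite{P:1955} supplies an integer $k$, coprime to $L$, such that $dk+1$ is prime for many $d\mid L$. Third, a zero-sum theorem supplies products of these primes which are $1$ mod $L$. Such products are automatically $1$ mod $k$, so they satisfy Korselt's criterion.

The difficulty in proving \eqref{larsen} is that the second step does not say which $d$ occur. The primes might all lie very close to a single number $z$. Their products would then lie close to the powers of $z$ and could miss the desired interval. Larsen works to exclude this possibility. He uses Maynard's theorem on clusters of primes \cite{M:2016} to obtain pairs of primes of different sizes, discards the pairs whose logarithms are too nearly commensurable, and then studies the size and residue class of a random product by Fourier analysis on $(\mathbb{Z}/L\mathbb{Z})^{\times}\times\mathbb{R}$.

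We do the opposite, and force all the primes to lie very close to $z$. This does no harm if we are the ones who choose $z$. Indeed, if $z=x^{1/t}$, then \emph{every} product of exactly $t$ primes slightly larger than $z$ is slightly larger than $x$, and there is no distribution of sizes left to study.

Two things are needed to carry this out. The first is a form of Prachar's argument in which the primes lie in a prescribed short interval. This is Lemma \ref{primes}, obtained by giving each $k$ the weight $1/k$. Prachar's argument is also known to produce integers with very small values of $\lambda$ (see \cite{APR:1983,EPS:1991}), so a second use of the same lemma provides $L$, and no theorem on smooth shifted primes has to be quoted.

The second is a zero-sum theorem which gives products of exactly $t$ factors. Because $z$ depends on $t$, we must fix $t$ before we know the primes. Larsen and Wright \cite{LW:2025} have shown, by a considerably more elaborate construction, that every large integer is the number of prime factors of some Carmichael number. We need only a conveniently divisible $t$, and for this the proof of the Erd\H{o}s--Rado sunflower lemma \cite{ER:1960} suffices (Lemma \ref{zerosum}). The idea of applying sunflowers to subsets with equal sums is found in work of Erd\H{o}s and S\'ark\"ozy \cite{ES:1992}. Together, these ingredients give the following theorem.

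\begin{theorem}
\label{main}
Let $x$ be sufficiently large, and let $\log\log x\leq h\leq \exp\big((\log\log x)^{1/6}\big)$. Then the interval $(x,\,x+xe^{-h})$ contains at least
\[\exp\Big(\frac{\log x}{h(\log h)^7}\Big)\]
Carmichael numbers.
\end{theorem}

Given $A\geq 1$ and $\delta>0$, take $h=A\log\log x$. For $x$ large in terms of $A$ and $\delta$ we have $h(\log h)^7\leq(\log\log x)^{1+\delta}$, and so
\[\#\Big\{n\text{ Carmichael}: x<n<x+\frac{x}{(\log x)^{A}}\Big\}\geq \exp\Big(\frac{\log x}{(\log\log x)^{1+\delta}}\Big).\]
The case $A=1$ already implies \eqref{larsen}.

\section{Preliminaries}
The letter $p$ is reserved for primes. We write $(a,b)$ for the greatest common divisor, $\phi$ for Euler's function, and $\lambda(L)$ for the exponent of the group $(\mathbb{Z}/L\mathbb{Z})^{\times}$. When $L$ is square-free, $\lambda(L)=\operatorname{lcm}\{p-1: p\mid L\}$. We also put
\[\theta(u;q,a)=\sum_{\substack{p\leq u\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p.\]
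We use the prime number theorem for arithmetic progressions in the form due to Landau and Page.

\begin{theorem}
\label{Page}
There is an absolute constant $c>0$ such that for every sufficiently large $z$, there is a prime $\ell$ for which
\[\theta(u;q,a)=\frac{u}{\phi(q)}+O\big(ze^{-c\sqrt{\log z}}\big)\]
whenever $z\leq u\leq 2z$, $q\leq e^{c\sqrt{\log z}}$, $\ell\nmid q$, and $(a,q)=1$. The implied constant is absolute.
\end{theorem}
\begin{proof}
This is standard; see \cite[Chapter 20]{D:2000} or \cite[Chapter 11]{MV:2007}. We recall where $\ell$ comes from. For $q\leq e^{\sqrt{\log z}}$, the formula holds apart from a possible extra term $O(u^{\beta})$, where $\beta$ is an exceptional real zero of the $L$-function of a real non-principal character mod $q$. (Prime powers contribute only $O(\sqrt z)$.) By Page's theorem \cite[Chapter 14]{D:2000}, there is an absolute $c'>0$ such that at most one real primitive character of conductor at most $e^{\sqrt{\log z}}$ has a real zero exceeding $1-c'/\sqrt{\log z}$. Let $\ell$ be a prime factor of its conductor, or any prime if there is no such character. For $\ell\nmid q$, the extra term is then $O(ze^{-c'\sqrt{\log z}})$.
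\end{proof}

\section{Choosing Primes of Almost Equal Size}
We begin with the short interval form of Prachar's argument. Here $c$ is the constant from Theorem \ref{Page}.

\begin{lemma}
\label{primes}
Let $L$ be a sufficiently large square-free integer with $m$ prime factors. Suppose that $L^4\leq e^{c\sqrt{\log z}}$ and $1/L\leq\eta\leq 1$. Then there is a positive integer $k$ for which the set
\[\mathbf{P}_k=\big\{p: z<p\leq(1+\eta)z,\ \ p=dk+1\text{ for some }d\mid L\text{ with }(d,k)=1\big\}\]
has at least $\dfrac{\eta 2^m}{32(\log z)^2}$ elements.
\end{lemma}
\begin{proof}
Let $\ell$ be the prime given by Theorem \ref{Page}. At least $2^{m-1}$ divisors $d$ of $L$ are not divisible by $\ell$. Fix one of them, and let $\mathbf{K}_d$ be the set of $k$ coprime to $d$ such that $dk+1$ is a prime in $(z,(1+\eta)z]$. The integers $dk+1$ with $(d,k)=1$ make up exactly $\phi(d)$ reduced residue classes mod $d^2$. Since $\phi(d^2)=d\phi(d)$, Theorem \ref{Page} gives
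\[\sum_{k\in\mathbf{K}_d}\log(dk+1)=\frac{\eta z}{d}+O\Big(\frac{dz}{L^4}\Big)=\frac{\eta z}{d}\Big(1+O\Big(\frac1L\Big)\Big)\geq\frac{\eta z}{2d}.\]
Every $k\in\mathbf{K}_d$ satisfies $\log(dk+1)\leq 2\log z$ and $k\leq 2z/d$, so
\[\sum_{k\in\mathbf{K}_d}\frac1k\geq\frac{d}{2z}\cdot\frac{\eta z}{4d\log z}=\frac{\eta}{8\log z}.\]
A given $k$ belongs to at most $\vert\mathbf{P}_k\vert$ of the sets $\mathbf{K}_d$. Summing over $d$, we obtain
\[\sum_{k\leq 2z}\frac{\vert\mathbf{P}_k\vert}{k}\geq\frac{\eta 2^m}{16\log z}.\]
The lemma follows because $\sum_{k\leq 2z}1/k\leq 2\log z$.
\end{proof}

The first application of this lemma is to the choice of the modulus.

\begin{lemma}
\label{modulus}
For every sufficiently large integer $m$, there is a square-free integer $L$ with exactly $m$ prime factors such that
\[\log L\leq 2m(\log m)^3\qquad\text{and}\qquad\log\lambda(L)\leq 2(\log m)^3.\]
\end{lemma}
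\begin{proof}
Let $L_0$ be the product of the first $\lceil 2\log m\rceil$ primes, and let $z_0=\exp\big((\log m)^3\big)$. Then
\[\log L_0=O(\log m\log\log m)=o\big(\sqrt{\log z_0}\big),\]
so Lemma \ref{primes} applies to $L_0$ and $z_0$ with $\eta=1$. It gives an integer $k_0\leq 2z_0$ and at least
\[\frac{m^{2\log 2}}{32(\log m)^6}\geq m\]
primes $p\leq 2z_0$ with $p-1\mid k_0L_0$. Let $L$ be the product of $m$ of these primes. Then $L\leq(2z_0)^m\leq z_0^{2m}$ and $\lambda(L)\leq k_0L_0\leq z_0^2$.
\end{proof}

\section{Building Carmichael Numbers}
We first prove the zero-sum result. What matters is that the condition on $t$ does not depend on the residue classes of the numbers being multiplied.

\begin{lemma}
\label{zerosum}
Let $L$, $w$, and $t$ be positive integers with $w!\,\lambda(L)\mid t$, and put $D=wtL^{1/w}$. Let $\mathbf{P}$ be a set of $N\geq 2D$ integers coprime to $L$. Then at least $\big(\frac{N}{2D}\big)^t$ of the $t$-element subsets of $\mathbf{P}$ have product congruent to $1$ mod $L$.
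\end{lemma}
\begin{proof}
All products in this proof are taken mod $L$. Call a set \emph{good} if it has exactly $t$ elements and product $1$. Let $n=\lfloor D\rfloor+1$, so that $\max(w,t)\leq D<n\leq 2D\leq N$. We claim that every $n$-element set $\mathbf{S}\subseteq\mathbf{P}$ has a good subset.

Suppose that $\mathbf{S}$ has none. For $0\leq j\leq w$, let $r_j$ be the largest number of $j$-element subsets of $\mathbf{S}$ which all have the same product. Thus $r_0=1$. Fix $1\leq j\leq w$ and a reduced residue $g$, and choose a maximal family of pairwise disjoint $j$-element subsets of $\mathbf{S}$ with product $g$. Note that $t/j$ is a multiple of $\lambda(L)$. The family must have fewer than $t/j$ members, since the union of $t/j$ of them would have $t$ elements and product $g^{t/j}=1$. Its union therefore has fewer than $t$ elements.

By maximality, every $j$-element subset of $\mathbf{S}$ with product $g$ contains some element $s$ of this union. Deleting $s$ leaves a $(j-1)$-element set with product $gs^{-1}$, and for each $s$ there are at most $r_{j-1}$ such sets. Hence $r_j\leq tr_{j-1}$, and so $r_w\leq t^w$. There are at most $L$ possible products, so
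\[\Big(\frac nw\Big)^w\leq\binom nw\leq Lr_w\leq Lt^w.\]
This says that $n\leq D$, a contradiction which proves the claim.

Each good subset of $\mathbf{P}$ lies in $\binom{N-t}{n-t}$ of the $n$-element subsets. The number of good subsets is therefore at least
\[\binom Nn\Big/\binom{N-t}{n-t}=\prod_{i=0}^{t-1}\frac{N-i}{n-i}\geq\Big(\frac Nn\Big)^t\geq\Big(\frac{N}{2D}\Big)^t.\qedhere\]
\end{proof}

It remains to choose the modulus, the number of factors, and the primes, in that order.

\begin{proof}[Proof of Theorem \ref{main}]
Asymptotic notation refers to $x\to\infty$ and is uniform in $h$. Let
\[m=\lceil 8h\rceil,\qquad w=\big\lceil(\log m)^4\big\rceil,\qquad T=\frac{\log x}{h^2(\log h)^7},\]
and let $L$ be the integer with $m$ prime factors given by Lemma \ref{modulus}. Then
\begin{equation}\label{sizes}
\log L=O\big(h(\log h)^3\big),\qquad L^{1/w}=e^{o(h)},\qquad \log\big(w!\,\lambda(L)\big)\leq(\log h)^5.
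\end{equation}
Since $\log h\leq(\log\log x)^{1/6}$, we have $w!\,\lambda(L)=(\log x)^{o(1)}$, whereas $T=(\log x)^{1-o(1)}$. We may therefore choose a multiple $t$ of $w!\,\lambda(L)$ with $T/2\leq t\leq T$. In particular, $2\leq t\leq\frac12\log x\leq\frac12e^h$.

Now put $z=x^{1/t}$ and $\eta=e^{-2h}$. Then
\[h^2(\log h)^7\leq\log z\leq 2h^2(\log h)^7,\]
so $\log L=o(\sqrt{\log z})$ by \eqref{sizes}. Also, $\eta\geq 2^{-m}\geq 1/L$. Lemma \ref{primes} therefore gives an integer $k$ for which $\mathbf{P}_k$ has
\[N\geq 2^{8h}e^{-2h-o(h)}\geq e^{7h/2}\]
elements, where we have used $8\log 2>11/2$. These primes exceed $z>L$, so they are coprime to $L$. By \eqref{sizes}, the quantity $D=wtL^{1/w}$ is at most $e^{h+o(h)}$, so $N/(2D)\geq e^{2h}$. Lemma \ref{zerosum} now shows that there are at least
\[e^{2ht}\geq e^{hT}=\exp\Big(\frac{\log x}{h(\log h)^7}\Big)\]
integers $\Pi\equiv 1\pmod L$ which are products of exactly $t$ distinct primes from $\mathbf{P}_k$.

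Each such $\Pi$ is square-free and composite. It is $1$ mod $k$, because all of its prime factors are. If $p=dk+1$ is one of these factors, then $d\mid L\mid\Pi-1$ and $(d,k)=1$, so $p-1=dk$ divides $\Pi-1$. Thus $\Pi$ is a Carmichael number by Korselt's criterion. Finally, $t\eta\leq\frac12e^{-h}$, and so
\[x=z^t<\Pi\leq z^t(1+\eta)^t\leq xe^{t\eta}<x+xe^{-h}.\qedhere\]
\end{proof}

The constants in Theorem \ref{Page} can be computed, so Theorem \ref{main}, like Larsen's theorem, is effective.

\section{Acknowledgements}
Besides the debts recorded in the introduction, two devices are borrowed from \cite{L:2023}: taking the logarithms of the primes slightly larger than $(\log L)^2$, so that the classical error term suffices, and avoiding the exceptional zero by discarding a single prime. The passage from one zero-sum subset to many at the end of Lemma \ref{zerosum} is a standard double count, which plays the part of the counting argument in Section 1 of \cite{AGP:1994}.

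\end{document}
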